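\documentclass[a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Sgn}{\operatorname{Sgn}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jj}{\mathbf{j}}

\begin{document}

\title{Parameter switching in a generalized Duffing system:\\ Optimal and exact synthesis of the stable limit cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how accurately parameter switching can reproduce an exponentially stable limit cycle of the Duffing system with dry friction and preload. Convergence is proved on the whole time half-line, without smoothing the discontinuities. Under explicit conditions on the cycle, the least Hausdorff distance attainable with $n$ switches per period is $(K+o(1))/n$, where $K$ is an integral along the cycle. Two parameter values attain it, while the usual rapidly repeated schemes do not. The optimal scheme can also be chosen to reproduce the cycle exactly at prescribed phases. With a fixed step size $h$, the error at these phases can be made $O(h^k)$ for every $k$, with $O(\log(1/h))$ switches per period.
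\end{abstract}

\section{Introduction}

The Duffing oscillator is a standard model of a forced structure with a nonlinear spring. We study its generalized form
\begin{equation}\label{duffing}
\ddot x+a\dot x+px+bx^3+c\sgn x+d\sgn\dot x=e\cos\omega t,
\end{equation}
with real coefficients, $d\ge0$, $e\ne0$ and $\omega>0$. The term with $d$ is dry friction and the term with $c$ is a preload. Both may be present.

Suppose that a stable cycle exists for a value $p=p^*$ which cannot be set. The Parameter Switching (PS) algorithm tries to recover the cycle by alternating accessible values of $p$, each held for a whole number of steps of size $h$. Danca and Lung \cite{DL} applied it to (\ref{duffing}) and observed numerically that the synthesized attractor is close to the cycle in Hausdorff distance, also in the discontinuous cases.

For continuous systems, convergence was proved in \cite{MTD,D13}. Danca and Fe\v{c}kan \cite{DF} gave an explicit $O(h)$ bound on bounded time intervals and a Lyapunov analysis, and listed discontinuous systems as a further direction. Later applications include \cite{DKC,Hop}. Averaging is also known for differential inclusions \cite{DKQ,KPS}, for dithered discontinuous systems \cite{IJJV} and, to second order, for a class of Lipschitz systems \cite{AES}. In control theory, the error of a switched trajectory is bounded through the integrated error of its control \cite{SBD}, and the latter has been studied under a limit on the number of switches \cite{SZ}. Symmetric switching gives second order at the end of each pattern \cite{Strang}, and two is the order barrier for general forward splitting methods (see \cite{BLM}). To our knowledge, none of this work determines the best accuracy for a limit cycle.

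Under the hypotheses stated below, we prove the following.
\begin{itemize}
\item Every PS scheme follows the cycle for all time with error $O(h)$, including cycles that stick or graze (Theorem \ref{conv}).
\item The best Hausdorff distance with $n$ switches per period is $(K+o(1))/n$, with $K$ given by (\ref{K}). The schemes of \cite{DL} have a strictly larger constant (Theorems \ref{upper} and \ref{lower}).
\item At no cost in $K$, the error at finitely many prescribed phases can be made \emph{zero}. With dry friction, the exact orbit is stable under a matrix condition. Without that condition, the attractor can still be kept exponentially close to it in $n$ (Theorems \ref{exact} and \ref{friction}).
\item When the exact orbit is stable, two values and integer weights give error $O(h^k)$ at these phases, for every $k$ (Theorem \ref{grid}). The splitting barrier does not apply, since only one orbit is approximated.
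\end{itemize}

Several tools are borrowed. They are symmetric patterns \cite{Strang}, equidistribution of knots \cite{deBoor}, saltation matrices \cite{dB}, and the words used by Mal'cev and by Neumann and Taylor \cite{NT} to express nilpotency without inverses. Exact steering of smooth systems by bang-bang controls is classical \cite{Krener}, and so is its correction by moving switching times (see \cite{OHT}).

With $z=(x,v)$ and $u(t)=p(t)-p^*$, the switched system is the Filippov inclusion \cite{Fil}
\begin{equation}\label{sys}
\dot x=v,\qquad \dot v\in f(t,x,v)-u(t)x-c\Sgn x-d\Sgn v,
\end{equation}
where $f=e\cos\omega t-av-p^*x-bx^3$, $\Sgn 0=[-1,1]$, and $\Sgn=\sgn$ elsewhere. It has local absolutely continuous solutions, which continue as long as they stay bounded. All results concern these exact solutions.

\section{Attractor synthesis}

\subsection{\emph{Preliminary notions and results}}

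\noindent\textbf{Notation 1.} Let $P_N=\{p_1<\dots<p_N\}$, with $p^*\in(p_1,p_N)\setminus P_N$. Let $p_-<p^*<p_+$ be the neighbours of $p^*$ in $P_N$, and put
\[
\alpha=p^*-p_-,\qquad \beta=p_+-p^*,\qquad \mu=\frac{\alpha\beta}{\alpha+\beta}.
\]
A \emph{law} is a piecewise constant function $u$ with $p^*+u\in[p_1,p_N]$. It is a \emph{switching law} if $p^*+u\in P_N$, and \emph{two-valued} if $u\in\{-\alpha,\beta\}$. The \emph{discrepancy} of a function on an interval $J$ is
\[
\delta_J(u)=\sup_{s,t\in J}\Big|\int_s^tu\Big|.
\]
As in \cite{DL}, the scheme $[m_1p_1,\dots,m_Np_N]$ holds each $p_i$ for a time $m_ih$ and then repeats.

\smallskip
\noindent\textbf{2.} The target $\gamma=(\xi,\eta)$ is a nonconstant solution for $u=0$ which has a period in $(2\pi/\omega)\mathbb N$. The least such period is $T$, and $\Gamma=\gamma(\mathbb R)$ is the cycle in the phase plane. We write $\delta(u)=\sup_{|J|=T}\delta_J(u)$. A time is \emph{regular} if $\xi\eta\ne0$ there. A \emph{rest interval} is a maximal nontrivial interval on which $\eta=0$. Put
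\[
F(t)=f(t,\xi(t),0)-c\sgn\xi(t)
\]
and
\begin{equation}\label{K}
\rho=\frac{|\xi\eta|}{\sqrt{\eta^2+\dot\eta^2}},\qquad K=\mu\int_0^T\rho(t)\,dt,
\end{equation}
with $\rho=0$ at times that are not regular.

\smallskip
\noindent\textbf{3.} We fix a nonempty $T$-periodic set $S$ of regular times, finite modulo $T$. These are the prescribed phases. Choose $t_0\in S$ and let $z^*=\gamma(t_0)$. The map $z(t_0)\mapsto z(t_0+T)$ is denoted by $\Pi_u$, and $\Pi=\Pi_0$. The \emph{synthesized attractor} $A^*$ of a solution is its $\omega$-limit set in the phase plane, and $D_H$ is the Euclidean Hausdorff distance. A solution is \emph{within $r$ of $\gamma$} if $|z(t)-\gamma(t)|\le r$ at the times considered.

\medskip
The following two assumptions hold throughout.

\smallskip
\noindent(\textbf{H1}) If $c\neq0$, then $(0,0)\notin\Gamma$.

\noindent(\textbf{H2}) The solution $\gamma$ is locally exponentially stable for $u=0$.

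\begin{lem}\label{lip}
There are $r_0,C>0$ with the following property. If $z_1,z_2$ are solutions for laws $u_1,u_2$, within $r_0$ of $\gamma$ on $J=[s,s']$, and $|J|\le T$, then
\[
\max_J|z_1-z_2|\le C\big(|z_1(s)-z_2(s)|+\delta_J(u_1-u_2)\big).
\]
\end{lem}

\begin{proof}
Let $(y,w)=z_1-z_2$. The solutions have a common Lipschitz constant. If $c\ne0$, use (H1) to choose $r_0$ so that $|v_i|\ge r_0$ whenever $|x_i|\le r_0$. Then $J$ splits into a bounded number of intervals, on each of which $|x_i|\ge r_0$ or $|v_i|\ge r_0/2$. So $x_i$ has finitely many zeros, and $\{|x_i|\le l\}$ has measure at most $Cl$ for all $l>0$. In every case, therefore,
\[
|c|\int_s^t|\sgn x_1-\sgn x_2|\le C\max_{[s,t]}|y|\le C|y(s)|+C\int_s^t|w|.
\]
We have $\dot w=\mathcal R-d(\varsigma_1-\varsigma_2)$ almost everywhere, where $\varsigma_i\in\Sgn v_i$ and
\[
\mathcal R=f(t,z_1)-f(t,z_2)-u_2y-(u_1-u_2)x_1-c(\sgn x_1-\sgn x_2).
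\]
Since $(\varsigma_1-\varsigma_2)w\ge0$, integration from the last zero of $w$, or from $s$ if there is none, gives
\begin{equation}\label{mono}
|w(t)|\le|w(s)|+\max_{s\le t'\le t}\Big|\int_{t'}^t\mathcal R\Big|.
\end{equation}
By parts, the integral of $(u_1-u_2)x_1$ is $O(\delta_J(u_1-u_2))$. Gronwall's inequality for $|y|+|w|$ completes the proof.
\end{proof}

Thus solutions near $\gamma$ are unique in forward time. Taking $z_2=\gamma$ and considering a first exit time, we see that a small initial error and a small discrepancy keep a solution near $\gamma$ for a period. We use this without further mention.

\begin{lem}\label{lyap}
There are $\theta,r_1,C>0$ and $q\in(0,1)$ with the following property. Let $r\le r_1$, $\kappa\ge0$ and $|z_0-z^*|+\kappa\le r/C$. Suppose that a sequence of points satisfies
\[
|z_{j+1}-\Pi z_j|\le\theta|z_j-z^*|+\kappa\quad\text{whenever } |z_j-z^*|\le r.
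\]
Then $|z_j-z^*|\le C(q^j|z_0-z^*|+\kappa)$ for all $j$.
\end{lem}

\begin{proof}
By (H2), there is $j_0$ with $|\Pi^{j_0}z-z^*|\le\frac12|z-z^*|$ near $z^*$. The function $\mathcal L(z)=\sum_{0\le j<j_0}|\Pi^jz-z^*|$ is Lipschitz by Lemma \ref{lip}. It is comparable to $|z-z^*|$ and satisfies $\mathcal L(\Pi z)\le\mathcal L(z)-\frac12|z-z^*|$. For small $\theta$ this gives $\mathcal L(z_{j+1})\le q\mathcal L(z_j)+C\kappa$ with $q<1$. The claim follows by induction.
\end{proof}

\begin{thm}\label{conv}
There are $r,C>0$ and $q\in(0,1)$ such that, if $\delta(u)\le r$ and $|z(t_0)-z^*|\le r$, then
\[
|z(t)-\gamma(t)|\le C\big(q^{(t-t_0)/T}|z(t_0)-z^*|+\delta(u)\big)\qquad(t\ge t_0).
\]
In particular, for small $h$, a scheme with weighted mean $p^*$ satisfies
\[
D_H(A^*,\Gamma)\le Ch\sum_im_i|p_i-p^*|.
\]
\end{thm}

\begin{proof}
By Lemma \ref{lip}, the points $z(t_0+jT)$ satisfy Lemma \ref{lyap} with $\kappa=C\delta(u)$. Lemma \ref{lip} then covers the intermediate times. For a scheme with mean $p^*$, the integral of $u$ over a full pattern is zero, so $\delta(u)\le h\sum m_i|p_i-p^*|$.
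\end{proof}

For $c=d=0$ this is classical averaging. For the sharper results we need the structure of the cycle, which is proved in the Appendix.

\begin{lem}\label{structure}
(i) There is a $T$-periodic set $Z$ of nonregular times, finite modulo $T$, such that each component of $\mathbb R\setminus Z$ is either a \emph{slip component}, where $\xi\eta\ne0$, or a \emph{rest component}, where $\eta=0$ and $|F|<d$.

(ii) Only countably many regular times $t$ satisfy $\gamma(t)=\gamma(t')$ for some $t'\notin t+T\mathbb Z$.
\end{lem}

The next assumption is void if the cycle does not stick, and in particular if $d=0$.

\smallskip
\noindent(\textbf{H3}) $(p_+-p_-)|\xi|\le2d$ on every rest interval.
\smallskip

On a rest component, $F\in(-d,d)$ lies between $F+\alpha\xi$ and $F-\beta\xi$. By (H3), one of these two numbers is in $[-d,d]$. Both have the form $e\cos\omega t+\mathrm{const}$, so they equal $\pm d$ only finitely often. After enlarging $Z$, each rest component therefore has a value $\bar u\in\{-\alpha,\beta\}$ with $|F-\bar u\xi|<d$. Let $u^0$ be the $T$-periodic law equal to this value on rest components and to $0$ on slip components. Then $\gamma$ also solves (\ref{sys}) for $u=u^0$.

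\begin{lem}\label{rest}
Assume (H3). Let $[s,s']$ be a rest interval and let $\lambda>0$ be small. Suppose that on $[s,s']$ the law $u$ equals $0$, or equals $u^0$, except possibly within $\lambda/2$ of $Z$. There is $r=r(\lambda)>0$ such that the difference $\Delta=(y,w)$ of two solutions for $u$ within $r$ of $\gamma$ satisfies
\[
\Delta(t')=(y(t),0)+O(\lambda|\Delta(t)|),\qquad t\in[s-\lambda,s],\quad t'\in[s',s'+\lambda].
\]
\end{lem}

\begin{proof}
At the points of $[s,s']$ farther than $\lambda/2$ from $Z$, we have $|F-u\xi|\le d-2m$ for some $m=m(\lambda)>0$. For small $r$, each $|v_i|$ decreases there at rate at least $m$ until it vanishes, and then stays zero. If also $r\le m\lambda/2$, both solutions rest at all points of $[s,s']$ at distance at least $\lambda$ from $Z$.

Hence $w=0$ outside a subset of $[t,t']$ of measure $O(\lambda)$. Lemma \ref{lip} gives $|\Delta|\le C|\Delta(t)|$, and the claim for $y$ follows. For $w$, apply (\ref{mono}) from the time $s'-\lambda$. By (H1) the term with $c$ vanishes there.
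\end{proof}

\subsection{\emph{Implementation: a scheme adapted to the cycle}}\label{scheme}

A \emph{cell} of length $\ell$ is an interval on which $u=\beta$ in the centred subinterval of length $\ell\alpha/(\alpha+\beta)$, and $u=-\alpha$ elsewhere. Let $V$ be the integral of $u$ from the left end of the cell. Then $V$ vanishes at both ends, has mean zero, and satisfies $|V|\le\mu\ell/2$.

Assume (H3). Choose a small $\sigma>0$, and then $\eps>0$ small depending on $\sigma$. Constants are independent of $\sigma$ and $\eps$ unless they carry the subscript $\sigma$. In particular, a term $O_\sigma(\eps^2)$ is $O(\sigma\eps)$. A two-valued $T$-periodic law is built in three steps.

\smallskip
\noindent I) On rest intervals use $u^0$, and put $V=0$.

\noindent II) The parts of slip components within $\sigma^2$ of $Z$ are the \emph{margins}. Cut each margin into the least number of equal cells of length at most $\sigma\eps$.

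\noindent III) Cut the remaining time at the points of $S$. The resulting intervals are the \emph{cores}. Cut each core $J$ into $\lceil\eps^{-1}\int_J(\rho+\sigma)\rceil$ cells which carry equal shares of this integral.
\smallskip

Since $\rho\le|\xi|$, the cells in the cores have lengths between $\eps/C$ and $\eps/\sigma$. The number of switches per period is at most
\begin{equation}\label{count}
\frac2\eps\Big(\int_0^T\rho+C\sigma\Big)+C.
\end{equation}

\begin{thm}\label{upper}
Assume (H3), and let $K'>K$. For every large $n$, the construction gives a two-valued $T$-periodic law with at most $n$ switches per period such that
\[
D_H(A^*,\Gamma)\le K'/n
\]
for all solutions starting in a neighbourhood of $z^*$ independent of $n$.
\end{thm}

\begin{proof}
\emph{Step 1: one core.} Let $z$ start at the left end of a core, within a small distance $r_\sigma$ of $\gamma$. The signs of $x$ and $v$ are then constant on the core. Let $X$ be the smooth vector field with these signs and $u=0$. The variable $\zeta=(x,v+Vx)$ satisfies
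\[
\dot\zeta=X(t,\zeta)+V\,(-\zeta_1,\;a\zeta_1+\zeta_2)-(0,V^2\zeta_1).
\]
Both $V^2$ and the primitive of $V$ are $O_\sigma(\eps^2)$. Integrating the middle term by parts and applying Gronwall's inequality, we get
\begin{equation}\label{core}
z=\bar z-(0,Vx)+O_\sigma(\eps^2),
\end{equation}
where $\bar z$ is the solution for $u=0$ with the same initial value. At the right end of the core, $V=0$.

\emph{Step 2: all time.} A period consists of a bounded number of margins, cores and rest intervals. Replace $u$ by $0$ on these pieces one at a time, starting with the last. The state at the end of the piece changes as follows.
\begin{itemize}
\item On a margin it changes by $O(\sigma\eps)$, by Lemma \ref{lip}.
\item On a core it changes by $O(\eps/\sigma)$, by Lemma \ref{lip}, and by $O(\sigma\eps)$ when (\ref{core}) applies.
\item On a rest interval it changes by $O(\lambda)$ times the incoming distance from $\gamma$. This is Lemma \ref{rest}, applied to both laws with $\gamma$ as the second solution.
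\end{itemize}
Lemma \ref{lip} carries these changes to the end of the period. With $\lambda$ fixed and small, we obtain $|\Pi_uz-\Pi z|\le\theta|z-z^*|+\kappa$. Here $\kappa=O(\eps/\sigma)$ on a fixed ball, and $\kappa=O(\sigma\eps)$ on a ball whose radius depends only on $\sigma$. Applying Lemma \ref{lyap} twice gives $z(t_0+jT)-z^*=O(\sigma\eps)$ for large $j$. The same estimates, used inside a period, now give
\begin{equation}\label{shape}
z(t)=\gamma(t)-(0,V(t)\xi(t))+O(\sigma\eps)
\end{equation}
for all large $t$. They also give (\ref{shape}) on $[s,s+T]$ if $s\in S$ and $z(s)=\gamma(s)$.

\emph{Step 3: Hausdorff distance.} Outside the cores, $|z-\gamma|=O(\sigma\eps)$. Near a core, $\gamma$ and $\rho$ are smooth and $\dot\gamma\ne0$. The component of $(0,V\xi)$ normal to $\dot\gamma=(\eta,\dot\eta)$ has modulus $|V|\rho$. On a core cell of length $\ell$ we have $\ell\rho(t)\le\eps+O_\sigma(\eps^2)$. So, at all times,
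\[
|V|\rho\le\mu\eps/2+O(\sigma\eps).
\]
Let $t$ be a large time in a core. A shift of $O_\sigma(\eps)$ in the argument of $\gamma$ removes the tangential component of $z(t)-\gamma(t)$, up to $O_\sigma(\eps^2)$. Hence $\operatorname{dist}(z(t),\Gamma)\le\mu\eps/2+O(\sigma\eps)$.

Conversely, $t'\mapsto(z(t')-\gamma(t))\cdot\dot\gamma(t)$ changes sign on an interval $|t'-t|\le C_\sigma\eps$. At a zero, the vector $z(t')-\gamma(t)$ is normal to $\dot\gamma(t)$, and by (\ref{shape}) its length is $|V(t')|\rho(t')+O(\sigma\eps)$. This happens in every late period, so
\[
D_H(A^*,\Gamma)\le(\mu/2+C\sigma)\eps.
\]
Take $\eps=(2\int_0^T\rho+C'\sigma)/n$, with $C'$ so large that (\ref{count}) is at most $n$. Then $nD_H\le K+O(\sigma)$, which is less than $K'$ for small $\sigma$.
\end{proof}

\begin{remark}
Rounding the switches to a grid of step $h$, with $T/h\in\mathbb N$, changes the law by $O(nh)$ in discrepancy. By Lemmas \ref{lip} and \ref{lyap}, Theorem \ref{upper} therefore holds with integer weights when $h=o(n^{-2})$.
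\end{remark}

\section{Finding the stable limit cycles exactly at prescribed phases}

We first linearize the period map. If $d>0$, an isolated zero of $\eta$ is called a \emph{turning time}. If $d=0$, there are no turning times, by convention. In this section we assume (H3) and

\smallskip
\noindent(\textbf{H4}) $|F|>d$ at every turning time.
\smallskip

Let $\tau_i$ be the turning times in $[t_0,t_0+T]$. A vector $\bar u=(\bar u_i)$ is \emph{admissible} if, at each $\tau_i$, the number $F-\bar u_i\xi$ has the sign of $F$ and modulus greater than $d$. Let $\Psi(\bar u)$ be the matrix which carries $(y,w)$ from $t_0$ to $t_0+T$ according to
\begin{equation}\label{var}
\dot y=w,\qquad\dot w=-aw-(p^*+3b\xi^2)y
\end{equation}
on slip components, and according to the matrices
\begin{equation}\label{salt}
\begin{pmatrix}1&0\\-2c/|\eta|&1\end{pmatrix},\qquad
\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad
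\begin{pmatrix}1&0\\0&\dfrac{|F-\bar u_i\xi|-d}{|F-\bar u_i\xi|+d}\end{pmatrix}
\end{equation}
at a zero of $\xi$ (if $c\ne0$), across a rest interval, and at $\tau_i$, respectively. The $\lambda$-neighbourhoods of these three kinds of events are called \emph{windows}.

\begin{lem}\label{lin}
Fix an admissible $\bar u$. Let $\lambda$ be small, and let $r$ be small depending on $\lambda$. Let $u$ be as in Lemma \ref{rest} on rest intervals, with discrepancy at most $r$ on each slip component. Let $z_1,z_2$ be solutions for $u$ within $r$ of $\gamma$. Suppose that, for each $i$, $u=\bar u_i$ on an open interval containing all zeros of $v_1$ and $v_2$ in the window of $\tau_i$. Then $\Delta=z_1-z_2$ satisfies
\[
|\Delta(t_0+T)-\Psi(\bar u)\Delta(t_0)|\le C(\lambda+r)|\Delta(t_0)|.
\]
\end{lem}

\begin{proof}
Write $\Delta=(y,w)$ and $\Delta_0=|\Delta(t_0)|$. By Lemma \ref{lip}, $|\Delta|\le C\Delta_0$. Outside the windows the discontinuous terms cancel, and $\Delta$ solves (\ref{var}) with the extra force $-uy+O(r\Delta_0)$. By parts, the integral of this force over any subinterval is $O(r\Delta_0)$, and so is its effect on $\Delta$.

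Lemma \ref{rest} covers the windows of rest intervals. In the other windows, the continuous terms and $uy$ contribute $O(\lambda\Delta_0)$.

Near a zero of $\xi$, let $x_1,x_2$ vanish at $t_1,t_2$. Then $y(t_2)=(\eta+O(\lambda+r))(t_2-t_1)$. The difference $\sgn x_1-\sgn x_2$ equals $2\sgn y$ between these times and is zero elsewhere in the window. This gives the first matrix, with error $O((\lambda+r)\Delta_0)$.

Near $\tau_i$, suppose that $F<-d$; the other case is symmetric. By admissibility, each $v_j$ is strictly decreasing where $u=\bar u_i$, so it has exactly one zero $t_j$ in the window. Say $t_2\le t_1$. On $(t_2,t_1)$ we have $v_2<0<v_1$, and hence
\begin{align*}
w(t_2)&=v_1(t_2)=\big(|F-\bar u_i\xi|+d+O(\lambda+r)\big)(t_1-t_2),\\
w(t_1)&=-v_2(t_1)=\big(|F-\bar u_i\xi|-d+O(\lambda+r)\big)(t_1-t_2).
\end{align*}
Elsewhere in the window the friction terms cancel. This gives the third matrix. Composing these finitely many estimates proves the lemma.
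\end{proof}

For $u=0$ the lemma shows that $\Psi(0)=D\Pi(z^*)$. By (H2), this matrix has spectral radius less than one. Below, $\jj=(0,1)^{\top}$.

\subsection{A. Continuous and preloaded cases: $d=0$}

Here (H3) and (H4) are void.

\begin{thm}\label{exact}
Let $d=0$ and $K'>K$. For every large $n$, there is a two-valued $T$-periodic law with at most $n$ switches per period for which (\ref{sys}) has a $T$-periodic solution $z^\circ$ with
\begin{equation}\label{goal}
z^\circ(t)=\gamma(t)\quad\text{for all }t\in S,\qquad D_H(z^\circ(\mathbb R),\Gamma)\le K'/n.
\end{equation}
This solution is exponentially stable and attracts a neighbourhood of $z^*$ independent of $n$.
\end{thm}

\begin{proof}
Let $s<s'$ be consecutive points of $S$. Fix a closed interval $J_0\subset(s,s']$ of regular times, ending at $s'$. Let $\Phi$ be the propagator of (\ref{var}) on $J_0$. Choose interior points $s_1<s_2$ such that the vectors
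\[
Q_j=\xi(s_j)\Phi(s',s_j)\jj\qquad(j=1,2)
\]
are independent. Any two close points will do, since the first component of $\Phi(s_2,s_1)\jj$ is $(s_2-s_1)(1+o(1))$. Let $Q$ be the matrix with these columns.

Take the law of Section \ref{scheme}, with $\sigma$ so small that $J_0$ lies in a core. In a cell containing $s_j$, delay the switch from $\beta$ to $-\alpha$ by $\chi_j$. The order of the switches is preserved for $|\chi|\le\eps/C_0$, with $C_0$ independent of $\sigma$. For the solution with $z(s)=\gamma(s)$, put $E(\chi)=z(s')-\gamma(s')$. Since $V(s')=0$, (\ref{shape}) gives $E(0)=O(\sigma\eps)$.

On $J_0$ the equation is smooth in $z$. Hence $E$ is $C^1$, and
\[
\partial E/\partial\chi_j=-(\alpha+\beta)\,x(t_j)\,\Phi_u(s',t_j)\jj,
\]
where $t_j$ is the moved switch and $\Phi_u$ is the variational propagator along $z$. As $\eps\to0$, we have $z\to\gamma$ and $\delta_{J_0}(u)\to0$. Integration by parts and Gronwall's inequality give $\Phi_u\to\Phi$. So $DE\to-(\alpha+\beta)Q$, uniformly in $\chi$.

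It follows that $\chi\mapsto\chi+(\alpha+\beta)^{-1}Q^{-1}E(\chi)$ is a contraction of a ball of radius $C\sigma\eps$ into itself. For small $\sigma$, this ball lies in the allowed range. At the fixed point, $E=0$.

Do this between all consecutive points of $S$ in one period. The pieces join into a periodic solution $z^\circ$ which equals $\gamma$ on $S$. The law has changed by $O(\sigma\eps)$ in discrepancy. By Lemma \ref{lip}, $z^\circ$ satisfies (\ref{shape}) with the original $V$, and Step 3 of Theorem \ref{upper} gives (\ref{goal}).

Finally, choose a norm in which $\|\Psi(0)\|<1$. By Lemma \ref{lin}, with $\lambda$ and $r$ fixed and small, the period map is a contraction on a ball about $z^*$ independent of $n$.
\end{proof}

\subsection{B. Dry friction case: $d>0$}

The last matrix in (\ref{salt}) depends on the value of $p$ in force when the velocity reverses, and not on the mean of $p$. So, however fast the switching, the multipliers of a switched orbit need not approach those of $\gamma$. We give two ways to deal with this.

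\begin{thm}\label{friction}
Let $d>0$, assume (H3) and (H4), and let $K'>K$. For every large $n$, there is a two-valued $T$-periodic law with at most $n$ switches per period and a $T$-periodic solution $z^\circ$ satisfying (\ref{goal}). Moreover:

(a) Suppose that $\Psi(\bar u)$ has spectral radius less than one for some admissible $\bar u$ with entries in $\{-\alpha,\beta\}$. Then the law can be chosen so that $z^\circ$ is exponentially stable.

(b) Without this condition, the law can be chosen so that
\[
\limsup_{t\to\infty}|z(t)-z^\circ(t)|\le q_1^{\,n}
\]
for all solutions starting in a neighbourhood of $z^*$. The neighbourhood and $q_1\in(0,1)$ are independent of $n$.
\end{thm}

The condition in (a) holds if there are no turning times. By continuity of $\Psi$, it also holds if $\min(\alpha,\beta)$ is small enough.

\begin{proof}
Start with the law of Section \ref{scheme}, and follow the solution from $\gamma(s)$ between consecutive points $s<s'$ of $S$. At each turning time in turn, we shall change the law by $O(\sigma\eps)$ in discrepancy. This preserves (\ref{shape}). The correction in Theorem \ref{exact}, which acts after the last of these times, then gives $z^\circ$ and (\ref{goal}).

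The numbers $\lambda$ and $r$ are fixed before $\sigma$. Let $\tau$ be a turning time, say with $F(\tau)<-d$, and put $g=(|F(\tau)|-d)/2$. For a solution within $r$ of $\gamma$, and times $t'<t$ in the window of $\tau$, integration of (\ref{sys}) gives
\begin{equation}\label{fall}
v(t)-v(t')\le-g(t-t')+C\delta_{[t',t]}(u).
\end{equation}

(a) On the two margins at $\tau$, the discrepancy and $v-\eta$ are $O(\sigma\eps)$. Let $L$ be a large constant. Hold the entry of $\bar u$ belonging to $\tau$ from the first time in these margins at which $v=L\sigma\eps$ until $v=-L\sigma\eps$. Then return to the previous law.

By admissibility, $v$ decreases during the hold at a rate bounded below, so the hold lasts $O(\sigma\eps)$. For large $L$, (\ref{fall}) keeps $v$ negative on the remainder of the margins. In the rest of the window, $|\eta|\ge g\sigma^2$ exceeds $|v-\eta|=O(\eps/\sigma)$. Thus the only zero of $v^\circ$ in the window is interior to the hold. The zeros for solutions close enough to $z^\circ$ also lie inside the hold. By Lemma \ref{lin}, the period map is a contraction near $z^*$ in a norm with $\|\Psi(\bar u)\|<1$.

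(b) Let $\vartheta$ be a small constant, also fixed before $\sigma$. Put $m=\lfloor\sigma n\rfloor$ and
\[
\ell_j=(\sigma\eps/\vartheta)(1-\vartheta)^j\qquad(0\le j\le m).
\]
For $\hat\tau$ near $\tau$, overwrite the law on $[\hat\tau-\ell_0,\hat\tau+\ell_0]$ by the cells with endpoints $\hat\tau\pm\ell_j$ and $\hat\tau$. For large $n$, all these cells have length at most $\sigma\eps$, so the change has discrepancy $O(\sigma\eps)$. It adds $O(\sigma n)$ switches, which are absorbed by increasing $C'$ in the choice of $\eps$.

The number $v(\hat\tau)=\eta(\hat\tau)+O(\sigma\eps)$ depends continuously on $\hat\tau$, by Lemma \ref{lip}. We can therefore choose $\hat\tau=\tau+O(\sigma\eps)$ with $v(\hat\tau)=0$. For intervals in the window,
\begin{equation}\label{graded}
\delta_J(u)\le C(\vartheta R+\ell_m)\qquad\text{if }J\subset[\hat\tau-R,\hat\tau+R].
\end{equation}
Indeed, for $R\le\ell_0$ the cells involved have length at most $2\vartheta R+\ell_m$. For $\ell_0\le R\le\sigma^2/2$ their length is at most $\sigma\eps=\vartheta\ell_0$. For larger $R$ it is at most $\eps/\sigma\le\vartheta R$. For small $\vartheta$, (\ref{fall}) and (\ref{graded}) give, throughout the window,
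\[
v^\circ(t)\sgn(\hat\tau-t)\ge\tfrac12g|t-\hat\tau|-C\ell_m.
\]

Let $z$ be another solution for the final law, with $\Delta_0=|z(t_0)-z^*|$ small. Then $|z-z^\circ|\le C\Delta_0$ over one period. Take $R=L(\Delta_0+\ell_m)$, with $L$ large and independent of $\vartheta$. In the window, for $|t-\hat\tau|\ge R$, both velocities have the sign of $\hat\tau-t$ and modulus at least $gR/4$. Their friction terms cancel there.

On $[\hat\tau-R,\hat\tau+R]$, replace $z$ and $z^\circ$ by the solutions for $u=0$ with the same values at $\hat\tau-R$. By Lemma \ref{lip} and (\ref{graded}), this changes them by $O(\vartheta R+\ell_m)$, which is less than $gR/4$. So both replacements reverse inside this interval, and the computation in Lemma \ref{lin} applies to them with $\bar u_i=0$. The other parts of that proof are unchanged. We obtain
\[
z(t_0+T)-z^*=\Psi(0)(z(t_0)-z^*)+O\big((\lambda+r+\vartheta)\Delta_0+\ell_m\big).
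\]
Since $\Psi(0)=D\Pi(z^*)$, Lemma \ref{lyap} applies on a fixed ball with $\kappa=O(\ell_m)$. Hence $\limsup|z-z^\circ|\le C\ell_m$, which is at most $(1-\vartheta)^{\sigma n}$ for large $n$.
\end{proof}

\subsection{C. Fixed step size}

Rounding the preceding laws to a grid brings back an error $O(h)$. It can be removed to any order without leaving the grid.

\begin{thm}\label{grid}
Fix a large $n$ and the solution $z^\circ$ of Theorem \ref{exact} or Theorem \ref{friction}(a). For every $k\in\mathbb N$ there is $C_k$ with the following property. For all small $h$ with $T/h\in\mathbb N$, some scheme
\[
[m_1p_-,\,m_2p_+,\,m_3p_-,\dots],\qquad m_i\in\mathbb N,\qquad h\sum_im_i=T,
\]
started at $t_0$ and having at most $C_k\log(1/h)$ entries, has an exponentially stable $T$-periodic solution $z_h$ with
\[
|z_h(t)-\gamma(t)|\le C_kh^k\qquad\text{for all }t\in S.
\]
Moreover, $z_h\to z^\circ$ uniformly as $h\to0$.
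\end{thm}

The proof uses pairs of patterns whose effects differ by a very small, known amount. Work in a region of the $(t,x,v)$ space where $xv\ne0$. Let $X_\pm$ be the smooth vector fields of (\ref{sys}), with $\dot t=1$, for $p=p_\pm$. For a word $\mathsf w$ in the letters $\pm$, let $\phi_{\mathsf w}$ be the map obtained by following its letters in order, each for a time $\ell$.

\begin{lem}\label{words}
For every odd $k$ there are words $\mathsf w,\mathsf w'$ of equal length and a constant $\Lambda_k\ne0$ such that, locally uniformly,
\[
\phi_{\mathsf w'}-\phi_{\mathsf w}=\Lambda_k\ell^k\,x\partial_v+O(\ell^{k+1}).
\]
\end{lem}

\begin{proof}
Let $\mathcal Y_k$ be the set of fields $Y$ with $\phi_{\mathsf w'}-\phi_{\mathsf w}=\ell^kY+O(\ell^{k+1})$ for some words of equal length. Concatenating two pairs adds their fields, and exchanging the words changes the sign. So $\mathcal Y_k$ is an additive group. With $G=x\partial_v$, the group $\mathcal Y_1$ contains $X_+-X_-=-(\alpha+\beta)G$.

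Let $(\mathsf w,\mathsf w')$ realize $Y\in\mathcal Y_k$, and let $\mathsf s$ be any word. Put
\[
\Xi=\phi_{\mathsf w}^{-1}\circ\phi_{\mathsf w'}=\mathrm{id}+\ell^kY_\ell,\qquad
\Theta=\phi_{\mathsf s}\circ\phi_{\mathsf w}=\mathrm{id}+\ell X_\ell.
\]
The maps $Y_\ell$ and $X_\ell$ are smooth in all variables, $Y_0=Y$, and $X_0$ is the sum of the fields of the letters of $\mathsf{ws}$. With $[X,Y]=DY\,X-DX\,Y$,
\[
\Xi\circ\Theta-\Theta\circ\Xi=\ell^k(Y_\ell\circ\Theta-Y_\ell)-\ell(X_\ell\circ\Xi-X_\ell)=\ell^{k+1}[X_0,Y]+O(\ell^{k+2}).
\]
The words $\mathsf{wsw}'$ and $\mathsf w'\mathsf{sw}$ have the maps $\phi_{\mathsf w}\circ\Xi\circ\Theta$ and $\phi_{\mathsf w}\circ\Theta\circ\Xi$. Hence $[X_0,Y]\in\mathcal Y_{k+1}$. Subtracting the case of empty $\mathsf s$ from the case of a single letter gives $[X_\pm,Y]\in\mathcal Y_{k+1}$.

A direct computation shows that
\[
[X_+,G]=-x\partial_x+(v+ax)\partial_v,\qquad [G,[X_+,G]]=2G.
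\]
So $\Lambda G\in\mathcal Y_k$ implies $[X_+-X_-,[X_+,\Lambda G]]=-2(\alpha+\beta)\Lambda G\in\mathcal Y_{k+2}$, and the lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{grid}]
We may take $k$ odd. Work between consecutive points $s<s'$ of $S$, with the solution starting at $\gamma(s)$ and the notation of Theorem \ref{exact}. Let $\Phi^\circ$ be the variational propagator along $z^\circ$. Since $n$ is large, there are times $s_j'$ near $s_j$, which are not switches, such that the vectors
\[
W_j=\Lambda_k\,x^\circ(s_j')\,\Phi^\circ(s',s_j')\jj\qquad(j=1,2)
\]
are independent.

Put $\ell_i=2^ih$ for $0\le i\le I$, where $I$ is the least index with $\ell_I^k\ge h$. Let $B$ be an integer independent of $h$, chosen below. Starting at a grid point next to each $s_j'$, overwrite the law by a string of words. For every $i$, the string contains $B$ copies of $\mathsf w$ and $B$ copies of $\mathsf w'$, with letters of duration $\ell_i$. It lasts $O(h^{1/k})$ and has $O(\log(1/h))$ switches, all on the grid.

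Round all other switches to the grid, except the two which were moved in Theorem \ref{exact}. As a function of these two, the endpoint error tends to $E$ in $C^1$ as $h\to0$, near the nondegenerate zero of $E$. Indeed, the law changes on a set of measure $o(1)$, the state entering $J_0$ converges by Lemma \ref{lip}, and the equation is smooth on $J_0$. So a shift $o(1)$ of the two switches makes the error zero again. Now round them too. By Lemma \ref{lip}, the error is at most $C_1h\le C_1\ell_I^k$, with $C_1$ independent of $B$.

In the $j$th string, replace one word of scale $\ell_i$ by its partner. By Lemma \ref{words}, this changes $z(s')$ by
\[
\pm\ell_i^k\,(W_j+o(1)).
\]
Both signs are available $B$ times. The term $o(1)$ is uniform in $i$ and in the choices made for the other words, because all the resulting solutions and their propagators on $J_0$ converge uniformly to $z^\circ$ and $\Phi^\circ$.

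Let $L=\max\{C_1,2^k(|W_1|+|W_2|)\}$. Choose $B$ so that every vector of norm at most $L$ has coordinates of modulus at most $B$ in the basis $W_1,W_2$. Suppose that the error is at most $L\ell_i^k$. Write it as $-\ell_i^k(b_1W_1+b_2W_2)$, round $b_1,b_2$ to the nearest integers, and make these signed numbers of replacements at scale $\ell_i$. For small $h$, the new error is at most
\[
\big(\tfrac12|W_1|+\tfrac12|W_2|+o(1)\big)\ell_i^k\le L(\ell_i/2)^k.
\]
Descending from $i=I$ to $i=0$ leaves an error $O(h^k)$.

Let $u_h$ be the law obtained by treating all consecutive pairs in one period. By Lemma \ref{lip}, its solution from $z^*$ is within $O(h^k)$ of $\gamma$ on $S\cap[t_0,t_0+T]$. The law differs from that of $z^\circ$ on a set of measure $o(1)$. It keeps the rest values and the holds, up to rounding of their ends. By Lemma \ref{lin}, $\Pi_{u_h}$ is a contraction on a ball about $z^*$, with radius and factor independent of $h$. It therefore has a fixed point within $O(h^k)$ of $z^*$. Lemma \ref{lip} gives the remaining claims.
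\end{proof}

\begin{remark}
Letting $n$ and $k$ grow slowly as $h\to0$ gives a single family of schemes with $D_H\to0$ and with error on $S$ smaller than every power of $h$.
\end{remark}

\section{Limits of the PS algorithm}

We now show that no switching law improves on $K$. The law may use all of $P_N$ and need not be periodic. It may be a realization of a random rule or of a feedback. Its mean number of switches per period is
\[
\nu(u)=\limsup_{t\to\infty}\frac Tt\,\#\{\text{switches of $u$ in }[t_0,t_0+t]\}.
\]

\begin{thm}\label{lower}
Let $u_j$ be switching laws with $\nu_j=\nu(u_j)<\infty$. Let $z_j$ be solutions which synthesize the cycle, in the sense that $\limsup_{t\to\infty}|z_j(t)-\gamma(t)|\to0$ as $j\to\infty$. Then their attractors satisfy
\[
\liminf_{j\to\infty}\nu_j\,D_H(A_j^*,\Gamma)\ge K.
\]
If the laws are periodic with periods $T_j\to0$, then $K$ can be replaced by
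\[
K_0=\mu T\sup\rho>K.
\]
\end{thm}

\begin{proof}
Choose $D_j>D_H(A_j^*,\Gamma)$ with $D_j\to0$ and $\nu_j(D_j-D_H(A_j^*,\Gamma))\to0$. Then $\operatorname{dist}(z_j(t),\Gamma)\le D_j$ for large $t$.

Let $\mathcal G$ be the set of regular times $t$ such that the point $\gamma(t)$ is visited only at the times $t+T\mathbb Z$. It is open, by compactness and the strict monotonicity of $\xi$ near regular times. By Lemma \ref{structure}(ii), $\rho=0$ almost everywhere outside $\mathcal G$.

Let $J\subset\mathcal G$ be a compact interval. Near $\gamma(J)$, the set $\Gamma$ is a smooth graph $v=\varphi(x)$, with $\varphi'(\xi)=\dot\eta/\eta$. Thus $\sqrt{1+\varphi'(\xi)^2}=|\xi|/\rho$. Consider $w=v_j-\varphi(x_j)$ on the translates $J+lT$, with $l$ large depending on $j$. The function $v-\varphi(x)$ vanishes on the graph, and $\gamma$ solves the equation with $u=0$. Therefore, as $j\to\infty$,
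\[
|w|\le(1+o(1))D_j\max_J(|\xi|/\rho),\qquad \dot w=-u_j\xi+o(1).
\]
Put $\rho_J=\min_J|\xi|\big/\max_J(|\xi|/\rho)$. Positive values of $u_j$ are at least $\beta$. So a subinterval on which $u_j>0$ has length at most $(2+o(1))D_j/(\beta\rho_J)$. For $u_j<0$ the same bound holds with $\alpha$ in place of $\beta$. The maximal subintervals of the two kinds alternate, and $1/\alpha+1/\beta=1/\mu$. Hence the number of switches in each late translate of $J$ is at least
\begin{equation}\label{local}
(1-o(1))\,\frac{\mu\rho_J|J|}{D_j}-2.
\end{equation}
Summing over finitely many disjoint intervals in one period gives $\liminf\nu_jD_j\ge\mu\sum\rho_J|J|$. These sums approximate $\int_0^T\rho$, which proves the first claim.

If $u_j$ has period $T_j$, an interval of length $|J|$ contains at most $\nu_j(|J|+T_j)/T$ switches. Then (\ref{local}) gives $\liminf\nu_jD_j\ge\mu T\rho_J$. Shrinking $J$ to points of $\mathcal G$, which is dense in the regular times, gives $K_0$.

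Finally, $\log|\eta|\to-\infty$ at an end of a component of $\{\eta\ne0\}$, so $\dot\eta/\eta$ is unbounded there. Hence $\rho<\frac12\sup\rho$ on some interval, and $K<K_0$.
\end{proof}

The factors examined numerically in \cite{DL} can now be quantified.

\medskip
\noindent\emph{Influence of $N$}

\noindent The optimal constant depends on $P_N$ only through $p_-$ and $p_+$. Further values bring no gain at leading order.

\medskip
\noindent\emph{Influence of the distance between the values}

\noindent In \cite{DL} this distance appeared to have no effect. In fact the optimal error is proportional to $\mu$, which increases with each of $\alpha$ and $\beta$. If $p^*$ is the midpoint, then $\mu=(p_+-p_-)/4$.

\medskip
\noindent\emph{Influence of the weights}

\noindent A fixed scheme with $h\to0$ has period tending to zero, so it loses at least the factor $K_0/K$. For example, let $b=c=d=0$, $\omega=1$ and $a,p^*>0$. The cycle is a circle of some radius $A$, and $K=2\mu A$, while $K_0=\pi\mu A$.

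\medskip
\noindent\emph{Influence of $h$}

\noindent On a grid we have $\nu\le T/h$. Every family which synthesizes the cycle therefore has $D_H\ge(K/T-o(1))h$. So the order in Theorem \ref{conv} is sharp, and the accuracy of Theorem \ref{grid} cannot hold along the whole curve.

\section{Conclusions and discussion}

The PS algorithm converges for all time to the exponentially stable cycles of (\ref{duffing}) which satisfy (H1). Along the whole cycle its accuracy is limited by the number of switches, and under (H3) the sharp constant is $K$. At prescribed phases this limit disappears. In the cases of Section 3, the error is zero or exponentially small with free switching times, and a stable exact orbit can be approximated on a grid to every order.

The adapted schemes are open-loop, but their design uses the target cycle. If the system is integrated numerically, the error of the integrator must be added. The hypotheses are conditions on the cycle, and we have not verified them for the particular orbits computed in \cite{DL}. Three cases remain open: cycles through the origin when $c\ne0$, the sharp constant when (H3) fails, and exact synthesis when (H4) fails.

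\section*{Appendix: Proof of Lemma \ref{structure}}

(i) Call a component of $\{\eta\ne0\}$ an excursion. Suppose that infinitely many excursions accumulate at $t_1$ from one side. Then $\eta(t_1)=0$. By (H1), $c\sgn\xi$ is constant near $t_1$, so $F$ is Lipschitz there. On an excursion of sign $\varsigma$,
\[
\frac{d}{dt}\big(\exp(at)\eta\big)=\exp(at)(F-\varsigma d).
\]
Hence $F=\varsigma d$ at some interior point of each excursion near $t_1$. By continuity, $F(t_1)=\varsigma d$ for all excursions close enough to $t_1$.

Since $\dot\eta=0$ almost everywhere on $\{\eta=0\}$, it follows that $|\dot\eta|\le C|t-t_1|$ almost everywhere on that side of $t_1$. Therefore $\xi(t)-\xi(t_1)=O(|t-t_1|^3)$, and
\[
F(t)-F(t_1)=e(\cos\omega t-\cos\omega t_1)+O(|t-t_1|^3).
\]
The first term vanishes to order at most two. So $F(t)\ne F(t_1)$ for $t\ne t_1$ close to $t_1$ on that side, a contradiction.

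There are thus finitely many excursions per period. Each contains at most one zero of $\xi$, since $\xi$ is strictly monotone on it. On a rest interval, $|F|\le d$ and $F=e\cos\omega t+\mathrm{const}$, so $|F|=d$ only finitely often. Collecting these times, the zeros of $\xi$ in excursions and the ends of the excursions gives $Z$.

\smallskip
(ii) It suffices to show that each pair of regular times $(t,t')$ with $\gamma(t)=\gamma(t')$ and $t'-t\notin T\mathbb Z$ is isolated among such pairs. Near $t$ and $t'$, the cycle traces two analytic graphs $v=\varphi_1(x)$ and $v=\varphi_2(x)$. If the pair is not isolated, then $\varphi_1=\varphi_2$.

Put $s=t'-t$. Both $\xi$ and $\xi(\cdot+s)$ solve $\dot x=\varphi_1(x)$ with the same value at $t$, so they agree near $t$. Equation (\ref{duffing}) then gives $\cos\omega(\cdot+s)=\cos(\omega\,\cdot)$ on an interval, so $s\in(2\pi/\omega)\mathbb Z$. Thus $\gamma(\cdot+s)$ is a solution. It equals $\gamma$ by forward uniqueness and periodicity. The minimality of $T$ gives $s\in T\mathbb Z$, a contradiction.\hfill$\square$

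\begin{thebibliography}{99}

\bibitem{AES} H. Abdelfattah, S. A. Eisa, P. Stechlinski, Nonsmooth high-order averaging theory with application to extremum seeking optimization and control, arXiv:2606.00969.

\bibitem{BLM} K. Beauchard, A. Busnot Laurent, F. Marbach, Control theory and splitting methods, arXiv:2407.02127.

\bibitem{dB} M. di Bernardo, C. J. Budd, A. R. Champneys, P. Kowalczyk, \emph{Piecewise-smooth Dynamical Systems}, Springer, 2008.

\bibitem{deBoor} C. de Boor, Good approximation by splines with variable knots, in \emph{Spline Functions and Approximation Theory}, Birkh\"auser, 1973, 57--72.

\bibitem{D13} M.-F. Danca, Convergence of a parameter switching algorithm for a class of nonlinear continuous systems and a generalization of Parrondo's paradox, Commun. Nonlinear Sci. Numer. Simul. 18 (2013), 500--510.

\bibitem{Hop} M.-F. Danca, G. Chen, Approximation and decomposition of attractors of a Hopfield neural network system, arXiv:2405.07567.

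\bibitem{DF} M.-F. Danca, M. Fe\v{c}kan, Note on a parameter switching method for nonlinear ODEs, Math. Slovaca 66 (2016); arXiv:1602.02489.

\bibitem{DKC} M.-F. Danca, N. Kuznetsov, G. Chen, Approximating hidden chaotic attractors via parameter switching, Chaos 28 (2018); arXiv:1810.08106.

\bibitem{DL} M.-F. Danca, N. Lung, Parameter switching in a generalized Duffing system: Finding the stable attractors, arXiv:1409.8407.

\bibitem{DKQ} T. Donchev, M. Kamenskii, M. Quincampoix, Averaging of perturbed one sided Lipschitz differential inclusions, Z. Anal. Anwend. 23 (2004), 765--774.

\bibitem{Fil} A. F. Filippov, \emph{Differential Equations with Discontinuous Righthand Sides}, Kluwer, 1988.

\bibitem{IJJV} L. Iannelli, K. H. Johansson, U. T. J\"onsson, F. Vasca, Averaging of nonsmooth systems using dither, Automatica 42 (2006), 669--676.

\bibitem{KPS} S. Klymchuk, A. Plotnikov, N. Skripnik, Overview of V.~A.~Plotnikov's research on averaging of differential inclusions, Physica D 241 (2012).

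\bibitem{Krener} A. J. Krener, A generalization of Chow's theorem and the bang-bang theorem to nonlinear control problems, SIAM J. Control 12 (1974), 43--52.

\bibitem{MTD} Y. Mao, W. K. S. Tang, M.-F. Danca, An averaging model for chaotic system with periodic time-varying parameter, Appl. Math. Comput. 217 (2010), 355--362.

\bibitem{NT} B. H. Neumann, T. Taylor, Subsemigroups of nilpotent groups, Proc. Roy. Soc. London A 274 (1963), 1--4.

\bibitem{OHT} A. Olivier, T. Haberkorn, E. Tr\'elat, E. Bourgeois, D.-A. Handschuh, Redundancy implies robustness for bang-bang strategies, arXiv:1707.02053.

\bibitem{SBD} S. Sager, H. G. Bock, M. Diehl, The integer approximation error in mixed-integer optimal control, Math. Program. 133 (2012), 1--23.

\bibitem{SZ} S. Sager, C. Zeile, On mixed-integer optimal control with constrained total variation of the integer control, Comput. Optim. Appl. 78 (2021), 575--623.

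\bibitem{Strang} G. Strang, On the construction and comparison of difference schemes, SIAM J. Numer. Anal. 5 (1968), 506--517.

\end{thebibliography}

\end{document}
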